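\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,mathtools,mathrsfs,lmodern}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{fct}[thm]{Fact}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{qst}[thm]{Question}

\newcommand{\fr}{\mathfrak}
\newcommand{\mb}{\boldsymbol}
\newcommand{\mcal}{\mathcal}
\newcommand{\sr}{\mathscr}
\newcommand{\ssn}{\mathfrak{sz}}
\newcommand{\srSS}{\mathscr{S}\!\mathscr{S}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\non}{\mathrm{non}}
\newcommand{\alt}{\mathrm{alt}}
\newcommand{\ralt}{\mathfrak r_{\mathrm{alt}}}
\newcommand{\salt}{\mathfrak s_{\mathrm{alt}}}
\newcommand{\rpair}{\mathfrak r_{\mathrm{pair}}}
\newcommand{\dlc}{\mathfrak d^{\mathrm{Lc}}_H}
\newcommand{\blc}{\mathfrak b^{\mathrm{Lc}}_H}
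\newcommand{\omom}{{}^{\omega}\omega}
\newcommand{\icoi}{[\omega]^\omega_\omega}
\newcommand{\cube}{{}^{\omega}[-1,1]}

\title{Convergent Subseries and Alternating Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How many infinite coinfinite sets of indices does it take to give every conditionally convergent series a convergent subseries? Van der Vlugt introduced this cardinal $\ssn_c$ and its variant $\ssn_{cc}$ for conditionally convergent subseries. He placed both between $\cov(\mcal M)$ and $\fr d$, and asked whether these bounds can be strict.

We prove that $\ssn_c=\ssn_{cc}=\min\{\fr d,\ralt\}$, where $\ralt$ is a reaping number for alternating sums of bounded sequences, and we prove the dual identity. From this we obtain better bounds on both sides, in terms of pair-reaping and of localisation. It follows that each of the old bounds is consistently strict, and that the previously claimed inequality $\fr s\leq\ssn_{cc}$ fails in the Mathias model.
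\end{abstract}

\maketitle

\section{Introduction}

If the terms of a series tend to zero, then a sufficiently sparse subseries converges. How sparse it has to be depends on the series, so one may ask how many index sets are needed to serve all conditionally convergent series at once. Cofinite sets serve for a trivial reason, and we therefore admit only sets that are infinite and coinfinite. The least size of such a family is the cardinal $\ssn_c$ of van der Vlugt \cite{Vlugt}. If the subseries is required to converge conditionally, one obtains his cardinal $\ssn_{cc}$.

These cardinals descend from the \emph{rearrangement number} of Blass, Brendle, Brian, Hamkins, Hardy and Larson \cite{Rearrangement} and the \emph{subseries number} of Brendle, Brian and Hamkins \cite{Subseries}. Those count the permutations, respectively the index sets, that are needed to disrupt every conditionally convergent series. Rodrigues \cite{Rodrigues} recently proved that the rearrangement number equals $\non(\mcal M)$, and deduced that the maximum of $\fr b$ and the subseries number does too.

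For convergent subseries, the best bounds we know of are those of \cite{Vlugt}, where the last inequality is credited to Brendle:
\[
\cov(\mcal M)\leq\ssn_c\leq\ssn_{cc}\leq\fr d.
\]
Questions 8.1 and 8.2 of that paper ask about the consistency of $\ssn_c<\fr d$, of $\cov(\mcal M)<\ssn_c$, of $\ssn_{cc}<\fr d$ and of $\max\{\fr s,\cov(\mcal M)\}<\ssn_{cc}$. The same is asked about the dual cardinals $\ssn_c^\bot$ and $\ssn_{cc}^\bot$.

In this article we isolate the part of $\ssn_c$ that is unrelated to domination. Let $\ralt$ be the least size of a family of infinite sets $\{x_0<x_1<\cdots\}\subseteq\omega$ such that, for every bounded real sequence $\mb u$, the sums $\sum_{j<m}(-1)^ju_{x_j}$ are bounded for some set in the family. Let $\salt$ be its dual. In the statement below, $\mcal E$ is the $\sigma$-ideal generated by the closed null sets, $\rpair$ is the pair-reaping number, and $\dlc$ and $\blc$ are the localisation numbers of a specific product of finite sets.

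\begin{mainthm}
In $\mathsf{ZFC}$,
\[
\ssn_c=\ssn_{cc}=\min\{\fr d,\ralt\}\quad\text{and}\quad
\ssn_c^\bot=\ssn_{cc}^\bot=\max\{\fr b,\salt\}.
\]
Furthermore,
\begin{gather*}
\cov(\mcal M)\leq\min\{\fr d,\cov(\mcal E)\}\leq\min\{\fr d,\rpair\}\leq\ssn_c\leq\min\{\fr d,\dlc\},\\
\max\{\fr b,\blc\}\leq\ssn_c^\bot\leq\max\{\fr b,\non(\mcal E)\}\leq\non(\mcal M).
\end{gather*}
\end{mainthm}

We deduce that all four statements in van der Vlugt's questions are consistent, as are $\fr b<\ssn_{cc}^\bot$ and $\ssn_c^\bot<\non(\mcal M)$. Our results contradict one statement of \cite{Vlugt}, namely that $\fr s\leq\ssn_{cc}$. We will locate the gap in its proof.

\subsection*{Outline of the Paper}

Notation is fixed in Section~\ref{sec:prelim}. In Section~\ref{sec:alt} we translate subseries into alternating sums and compute $\ssn_c$ and $\ssn_c^\bot$. In Section~\ref{sec:cc} we show that demanding conditional convergence changes neither cardinal. This is easy for $\ssn_c$, but takes a separate argument for the dual.

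Sections~\ref{sec:lower} and~\ref{sec:upper} contain the lower and upper bounds, which complete the proof of the Main Theorem. In Section~\ref{sec:con} we derive the consistency results, and discuss a variant of $\ssn_{cc}$ that does lie above $\fr s$.

\section{Preliminaries}\label{sec:prelim}

Our general references are \cite{BJ} and \cite{Blass}, and our notation for series follows \cite{Vlugt}. A natural number is the set of its predecessors, and intervals of indices are intervals of $\omega$. The family of infinite subsets of $\omega$ is $[\omega]^\omega$, and $\icoi$ consists of those that also have an infinite complement. The meagre and null ideals are $\mcal M$ and $\mcal N$.

\subsection{Infinite Series}

A bold letter $\mb a$ stands for a real sequence $\langle a_i\mid i\in\omega\rangle$. For $X\subseteq\omega$, the series $\sum_X\mb a$ has the terms $a_i$ with $i\in X$, taken in their natural order. We call $\sum_{i\in X}|a_i|\in[0,\infty]$ the \emph{$\mb a$-mass} of $X$. Thus $\sum_X\mb a$ is conditionally convergent exactly when it converges and $X$ has infinite $\mb a$-mass.

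Let $\fr S_{cc}$ be the set of all $\mb a$ for which $\sum\mb a$ is conditionally convergent. In \cite{Vlugt} the terms are taken to be rational. This makes no difference, since a summable perturbation affects neither the convergence of a subseries nor the finiteness of a mass. Subtracting partial sums gives the following fact, which is part of \cite[Lemma~5.1]{Vlugt}.

\begin{fct}\label{complement}
If $\mb a\in\fr S_{cc}$ and $\sum_X\mb a$ converges, then $\sum_{\omega\setminus X}\mb a$ converges.
\end{fct}

\subsection{Relational Systems}

For a relational system $\sr X=\langle X,Y,R\rangle$, the \emph{norm} is the least size of a set $Y_0\subseteq Y$ such that each $x\in X$ is $R$-related to a member of $Y_0$. The \emph{dual norm} is the least size of a set $X_0\subseteq X$ for which there is no $y\in Y$ with $x\mathrel Ry$ for all $x\in X_0$.

We write $\sr X\preceq\langle X',Y',R'\rangle$ if there is a \emph{Tukey connection}, that is, a pair of maps $\rho_-:X\to X'$ and $\rho_+:Y'\to Y$ such that $\rho_-(x)\mathrel{R'}y'$ implies $x\mathrel R\rho_+(y')$. In that case the norm of $\sr X$ is at most that of the second system, and the reverse inequality holds for the dual norms.

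The system $\sr D=\langle\omom,\omom,\leq^*\rangle$ of eventual domination has norm $\fr d$ and dual norm $\fr b$. Our main objects are
\begin{align*}
\srSS_c&=\bigl\langle\fr S_{cc},\icoi,\text{``$\textstyle\sum_X\mb a$ converges''}\bigr\rangle,\\
\srSS_{cc}&=\bigl\langle\fr S_{cc},\icoi,\text{``$\textstyle\sum_X\mb a$ converges conditionally''}\bigr\rangle,
\end{align*}
with norms $\ssn_c$ and $\ssn_{cc}$, and dual norms $\ssn_c^\bot$ and $\ssn_{cc}^\bot$. The identity maps witness $\srSS_c\preceq\srSS_{cc}$.

The next lemma is due to Brendle \cite[Theorem~4.6]{Vlugt}. We include a short proof.

\begin{lmm}\label{dominating}
$\srSS_{cc}\preceq\sr D$. Hence $\ssn_c\leq\ssn_{cc}\leq\fr d$ and $\fr b\leq\ssn_{cc}^\bot\leq\ssn_c^\bot$.
\end{lmm}
\begin{proof}
Let $\rho_-(\mb a)$ be a function $f$ with $|a_i|\leq2^{-n}$ for all $i\geq f(n)$. Given $g\in\omom$, choose $y_n\geq g(n)$ with $y_{n+1}\geq y_n+2$, and let $\rho_+(g)=\omega\setminus\{y_n\mid n\in\omega\}$. If $f\leq^*g$, then $\{y_n\mid n\in\omega\}$ has finite $\mb a$-mass. So its complement has infinite $\mb a$-mass, and gives a convergent subseries by Fact~\ref{complement}.
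\end{proof}

\section{From Subseries to Alternating Sums}\label{sec:alt}

\subsection{Switching Points}

Whenever a set $A\in[\omega]^\omega$ is under discussion, $\langle x_j\mid j\in\omega\rangle$ denotes its increasing enumeration. We put
\[
X(A)=\bigcup_{j\in\omega}[x_{2j},x_{2j+1}).
\]
The map $A\mapsto X(A)$ is a bijection from $[\omega]^\omega$ onto $\icoi$. Its inverse sends $X$ to the set of \emph{switching points} of $X$, that is, of those $n$ for which exactly one of $n-1$ and $n$ belongs to $X$. For a real sequence $\mb u$ and a finite interval $W\subseteq\omega$, let
\[
\alt_A(\mb u,W)=\sum_{j\in W}(-1)^ju_{x_j}.
\]
In particular, $\alt_A(\mb u,m)$ is the sum over all $j<m$.

\begin{lmm}\label{parts}
Let $\mb t$ be a real sequence, let $a_i=t_i-t_{i+1}$, and let $A\in[\omega]^\omega$. If $k\in\omega$ and $m=|A\cap k|$, then
\[
\textstyle\sum_{X(A)\cap k}\mb a=
\begin{cases}
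\alt_A(\mb t,m)&\text{if $m$ is even,}\\
\alt_A(\mb t,m)-t_k&\text{if $m$ is odd.}
\end{cases}
\]
If $\mb t$ tends to $0$, then $\sum_{X(A)}\mb a$ converges if and only if $\sum_j(-1)^jt_{x_j}$ does.
\end{lmm}
\begin{proof}
The sum of $\mb a$ over an interval $[x,y)$ is $t_x-t_y$. The set $X(A)\cap k$ consists of the intervals $[x_{2j},x_{2j+1})$ with $2j+1<m$, together with $[x_{m-1},k)$ if $m$ is odd. This gives the formula. The last statement follows because $|A\cap k|$ is nondecreasing in $k$ and takes every value in $\omega$.
\end{proof}

We say that $A$ \emph{balances} $\mb u$ if $\sup_m|\alt_A(\mb u,m)|<\infty$, and define
\[
\sr A=\bigl\langle\cube,[\omega]^\omega,\text{``is balanced by''}\bigr\rangle.
\]
Let $\ralt$ be the norm of $\sr A$ and $\salt$ its dual norm. A bounded sequence is balanced by any set along which it converges fast enough, and no set balances all sequences of zeros and ones. So both cardinals are well-defined and at most $\fr c=2^{\aleph_0}$.

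\begin{lmm}\label{dirichlet}
For every $\mb a\in\fr S_{cc}$ there is $\mb u^{\mb a}\in\cube$ such that $\sum_{X(A)}\mb a$ converges whenever $A$ balances $\mb u^{\mb a}$. Hence $\srSS_c\preceq\sr A$.
\end{lmm}
\begin{proof}
Let $t_n=\sum_{i\geq n}a_i$, so that $\mb t$ tends to $0$ and $a_i=t_i-t_{i+1}$. The numbers $\varepsilon_n=2^{-n}+\sup_{i\geq n}|t_i|$ are positive and decrease to $0$. Put $u^{\mb a}_n=t_n/\varepsilon_n$. If $A$ balances $\mb u^{\mb a}$, then
\[
\sum_j(-1)^jt_{x_j}=\sum_j\varepsilon_{x_j}\cdot(-1)^ju^{\mb a}_{x_j}
\]
converges by Dirichlet's test. Now apply Lemma~\ref{parts}.
\end{proof}

We keep the notation $\mb u^{\mb a}$ for the rest of the paper.

\subsection{Gluing along an Interval Partition}

For the converse we have to damp a bounded sequence to zero, so slowly that its large alternating sums survive. Using an unbounded function to choose the intervals is a standard device. Compare the splitting of blocks in \cite{KW}, and the role of $\fr b$ in \cite{Subseries} and \cite{Rodrigues}. With Section~\ref{sec:lower} in mind, we allow a different sequence on each interval.

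A sequence $U=\langle\mb u^n\mid n\in\omega\rangle$ of members of $\cube$ \emph{defeats} $A$ if for all $n,m\in\omega$ there is a finite interval $W\subseteq\omega\setminus m$ with $|\alt_A(\mb u^n,W)|\geq n+1$. If $A$ does not balance $\mb u$, then the constant sequence with value $\mb u$ defeats $A$.

Let $\mathrm{Inc}$ be the set of strictly increasing $f\in\omom$ with $f(0)>0$. We write $g\leq^\infty f$ if $g(m)\leq f(m)$ for infinitely many $m$.

\begin{lmm}\label{gluing}
To each $U$ as above and each $f\in\mathrm{Inc}$ we can assign $\mb a(U,f)\in\fr S_{cc}$ with the following property. If $U$ defeats $A$, then there is $g\in\omom$ such that $\sum_{X(A)}\mb a(U,f)$ diverges for all $f\in\mathrm{Inc}$ with $g\leq^\infty f$.
\end{lmm}
\begin{proof}
Let $i_0=0$, $i_{n+1}=f(i_n)$ and $I_n=[i_n,i_{n+1})$. These intervals are nonempty and partition $\omega$. Define
\[
t_i=\frac{u^n_i}{n+1}\quad\text{for }i\in I_n,
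\]
and $a_i=t_i-t_{i+1}$. Since $\mb t$ tends to $0$, the series $\sum\mb a$ converges. If it converges conditionally, let $\mb a(U,f)=\mb a$. Otherwise let $\mb a(U,f)$ be any member of $\fr S_{cc}$.

Suppose that $U$ defeats $A$. For each $m$, choose $h(m)>m$ such that for every $n\leq m$ there is an interval $W$ with
\[
\{x_j\mid j\in W\}\subseteq[m,h(m))\quad\text{and}\quad|\alt_A(\mb u^n,W)|\geq n+1.
\]
Let $g=h\circ h$, and note that $g$ does not depend on $f$.

Consider an $m$ with $g(m)\leq f(m)$, say $m\in I_n$. Then
\[
h(h(m))\leq f(m)<f(i_{n+1})=i_{n+2}.
\]
If $h(m)\leq i_{n+1}$, put $(m',n')=(m,n)$, and otherwise put $(m',n')=(h(m),n+1)$. In both cases $[m',h(m'))\subseteq I_{n'}$ and $n'\leq i_{n'}\leq m'$. By the choice of $h(m')$, there is an interval $W$ such that $x_j\geq m$ for all $j\in W$ and $|\alt_A(\mb t,W)|\geq1$.

If $g\leq^\infty f$, this happens for arbitrarily large $m$, so $\sum_j(-1)^jt_{x_j}$ fails the Cauchy criterion. By Lemma~\ref{parts}, $\sum_{X(A)}\mb a$ diverges. In particular $\sum\mb a$ is not absolutely convergent, so $\mb a(U,f)=\mb a$.
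\end{proof}

\begin{crl}\label{defeat}
Let $\mcal A\subseteq[\omega]^\omega$ have size less than $\fr d$. If a single $U$ defeats every member of $\mcal A$, then there is $\mb a\in\fr S_{cc}$ such that $\sum_{X(A)}\mb a$ diverges for all $A\in\mcal A$.
\end{crl}
\begin{proof}
The functions $g_A$ that Lemma~\ref{gluing} provides for $A\in\mcal A$ do not form a dominating family. So there is $f\in\mathrm{Inc}$ with $g_A\leq^\infty f$ for all $A\in\mcal A$. Take $\mb a=\mb a(U,f)$.
\end{proof}

\begin{thm}\label{formula}
$\ssn_c=\min\{\fr d,\ralt\}$ and dually $\ssn_c^\bot=\max\{\fr b,\salt\}$.
\end{thm}
\begin{proof}
Lemmas~\ref{dominating} and~\ref{dirichlet} give $\ssn_c\leq\min\{\fr d,\ralt\}$ and $\ssn_c^\bot\geq\max\{\fr b,\salt\}$.

Let $\mcal A\subseteq[\omega]^\omega$ have size less than $\min\{\fr d,\ralt\}$. Some $\mb u\in\cube$ is balanced by no member of $\mcal A$, so the constant sequence with value $\mb u$ defeats all of them. By Corollary~\ref{defeat}, $\{X(A)\mid A\in\mcal A\}$ does not witness $\ssn_c$. Every subfamily of $\icoi$ has this form, so the first equality follows.

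For the dual, let $\mcal U\subseteq\cube$ witness $\salt$ and let $\mcal F\subseteq\mathrm{Inc}$ be an unbounded family of size $\fr b$. Identifying each $\mb u$ with a constant sequence, consider
\[
\{\mb a(\mb u,f)\mid\mb u\in\mcal U,\ f\in\mcal F\}.
\]
Given $A$, choose $\mb u\in\mcal U$ that is not balanced by $A$. Take $g$ from Lemma~\ref{gluing}, and $f\in\mcal F$ with $g\leq^\infty f$. Then $\sum_{X(A)}\mb a(\mb u,f)$ diverges. Hence $\ssn_c^\bot\leq\max\{\fr b,\salt\}$.
\end{proof}

\section{Conditionally Convergent Subseries}\label{sec:cc}

We will use that $\ssn_c$ is infinite. This is shown in \cite[\S~4]{Vlugt}, and it also follows from Theorem~\ref{closednull} below.

\begin{thm}\label{cc}
$\ssn_{cc}=\ssn_c$.
\end{thm}
\begin{proof}
Let $\mcal X$ witness $\ssn_c$. As $\mcal X$ is infinite, we may assume that it is closed under complements. Given $\mb a\in\fr S_{cc}$, take $X\in\mcal X$ such that $\sum_X\mb a$ converges. Then $\sum_{\omega\setminus X}\mb a$ converges as well, and at least one of $X$ and $\omega\setminus X$ has infinite $\mb a$-mass. So $\mcal X$ witnesses $\ssn_{cc}$.
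\end{proof}

This proof does not dualise, because different series may call for different choices between $X$ and its complement. Instead we will show that a suitable set of finite mass eventually stays inside the blocks of a partition fixed in advance. Its pieces can then be moved out of the way of all the series at once.

\begin{lmm}\label{sawtooth}
For each $\mb a\in\fr S_{cc}$ there are $\mb v\in{}^\omega[0,1]$ and an infinite set $B=\{0=b_0<b_1<\cdots\}$ such that, if $A$ balances $\mb v$ and $X(A)$ has finite $\mb a$-mass, then $X(A)\cap B$ is finite.
\end{lmm}
\begin{proof}
Choose the $b_k$ so that $\mu_k=\sum_{b_k<i<b_{k+1}}|a_i|\geq1$ for all $k$. Define a sawtooth by $v_{b_k}=0$ and
\[
v_n=\frac1{\mu_k}\sum_{n\leq i<b_{k+1}}|a_i|\quad\text{for }b_k<n<b_{k+1}.
\]
Then $v_i-v_{i+1}=-1$ for $i\in B$, while $0\leq v_i-v_{i+1}\leq|a_i|$ for $i\notin B$. Lemma~\ref{parts}, applied to $\mb v$ and the initial segment $x_{2m}$, gives
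\[
\alt_A(\mb v,2m)\leq\sum_{i\in X(A)}|a_i|-|X(A)\cap B\cap x_{2m}|.
\]
If the mass is finite and the left side is bounded, then $X(A)\cap B$ is finite.
\end{proof}

\begin{thm}\label{ccdual}
$\ssn_{cc}^\bot=\ssn_c^\bot$.
\end{thm}
\begin{proof}
By Lemma~\ref{dominating} and Theorem~\ref{formula}, it suffices to prove $\salt\leq\ssn_{cc}^\bot$. Let $\mcal C\subseteq\fr S_{cc}$ have size less than $\salt$. We look for a set in $\icoi$ on which all members of $\mcal C$ converge conditionally. By Lemma~\ref{dominating} we may assume that $\mcal C$ is infinite. Note that $|\mcal C|<\fr c$.

We first find a set $Y$ that contains arbitrarily long intervals, and whose complement has infinite $\mb a$-mass for every $\mb a\in\mcal C$. Partition $\omega$ into consecutive intervals $J_n$ with $|J_n|=n+1$. Take an almost disjoint family $\{Z_\xi\mid\xi<\fr c\}\subseteq[\omega]^\omega$, and put $Y_\xi=\bigcup_{n\in Z_\xi}J_n$. For $\xi\neq\eta$, the set $(\omega\setminus Y_\xi)\cup(\omega\setminus Y_\eta)$ is cofinite. So for each $\mb a\in\mcal C$ there is at most one $\xi$ such that $\omega\setminus Y_\xi$ has finite $\mb a$-mass. As $|\mcal C|<\fr c$, some $Y=Y_\xi$ is as required.

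For $\mb a\in\mcal C$, take $\mb v^{\mb a}$ and $B^{\mb a}=\{b^{\mb a}_k\mid k\in\omega\}$ from Lemma~\ref{sawtooth}. Choose a strictly increasing $\pi_{\mb a}\in\omom$ that maps each interval $(b_k^{\mb a},b_{k+1}^{\mb a}]$ into a single interval contained in $Y$. Since $|\mcal C|<\salt$, there is $A\in[\omega]^\omega$ that balances all of the sequences
\[
\mb u^{\mb a},\qquad\mb v^{\mb a},\qquad\mb u^{\mb c}\circ\pi_{\mb a}\qquad(\mb a,\mb c\in\mcal C).
\]
If $X(A)$ has infinite $\mb a$-mass for every $\mb a\in\mcal C$, then by Lemma~\ref{dirichlet} it is the set we are looking for.

Otherwise, fix $\mb a\in\mcal C$ such that $X(A)$ has finite $\mb a$-mass, and write $\pi=\pi_{\mb a}$. By Lemma~\ref{sawtooth}, for almost all $j$ the interval $[x_{2j},x_{2j+1})$ misses $B^{\mb a}$. For such $j$ there is $k$ with $b^{\mb a}_k<x_{2j}<x_{2j+1}\leq b^{\mb a}_{k+1}$, and therefore
\[
[\pi(x_{2j}),\pi(x_{2j+1}))\subseteq Y.
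\]
So $X'=X(\pi[A])$ is almost contained in $Y$.

Let $\mb c\in\mcal C$. Since $A$ balances $\mb u^{\mb c}\circ\pi$ and $\pi$ is strictly increasing, $\pi[A]$ balances $\mb u^{\mb c}$. Thus $\sum_{X'}\mb c$ converges, and so does $\sum_{\omega\setminus X'}\mb c$ by Fact~\ref{complement}. Finally, $\omega\setminus X'$ almost contains $\omega\setminus Y$, so it has infinite $\mb c$-mass. Hence $\omega\setminus X'$ is as required.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\subsection{Closed Null Sets}

Let $\mcal E$ be the $\sigma$-ideal on ${}^\omega2$ generated by the closed sets of measure zero; see \cite[\S~2.6]{BJ}. The system $\langle{}^\omega2,\mcal E,\in\rangle$ has norm $\cov(\mcal E)$ and dual norm $\non(\mcal E)$. Because $\mcal E\subseteq\mcal M\cap\mcal N$, we have
\[
\max\{\cov(\mcal M),\cov(\mcal N)\}\leq\cov(\mcal E)\quad\text{and}\quad
\non(\mcal E)\leq\min\{\non(\mcal M),\non(\mcal N)\}.
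\]
Since also $\cov(\mcal M)\leq\fr d$ and $\fr b\leq\non(\mcal M)$, the next theorem contains \cite[Theorem~4.3]{Vlugt}.

\begin{thm}\label{closednull}
$\cov(\mcal E)\leq\ralt$ and dually $\salt\leq\non(\mcal E)$. Therefore
\[
\min\{\fr d,\cov(\mcal E)\}\leq\ssn_c\quad\text{and}\quad\ssn_c^\bot\leq\max\{\fr b,\non(\mcal E)\}.
\]
\end{thm}
\begin{proof}
We show $\langle{}^\omega2,\mcal E,\in\rangle\preceq\sr A$. Let $\rho_-$ be the inclusion, and let $\rho_+(A)=\bigcup_{L\in\omega}C_L$, where
\[
C_L=\{\mb u\in{}^\omega2\mid|\alt_A(\mb u,m)|\leq L\text{ for all }m\}.
\]
Each $C_L$ is closed, so we only have to see that it is null. Let $N=2L+1$ and $W_n=[2Nn,2N(n+1))$. The events $\alt_A(\mb u,W_n)=N$, for $n\in\omega$, are independent and have probability $4^{-N}$ each. Almost surely one of them occurs, and then $\mb u\notin C_L$. The last statement follows from Theorem~\ref{formula}.
\end{proof}

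\subsection{The Pair-Reaping Number}

Call an infinite family $E$ of pairwise disjoint two-element subsets of $\omega$ a \emph{pair system}. A set $B\subseteq\omega$ \emph{splits} $E$ if $|B\cap e|=1$ for infinitely many $e\in E$. The \emph{pair-reaping number} $\rpair$ is the least number of pair systems that no single set splits simultaneously. It was introduced and studied by Minami \cite{Minami} and by Hru\v s\'ak, Meza-Alc\'antara and Minami \cite{HMM}. (One may equally use arbitrary families of pairs with unbounded minima, as each of these contains a pair system.)

The sets that fail to split a given pair system form a member of $\mcal E$, so $\cov(\mcal E)\leq\rpair$. In order to replace $\cov(\mcal E)$ by $\rpair$ in our lower bound, we pass from splitting pairs to realising long alternating patterns.

\begin{lmm}\label{patterns}
Let $\mcal A\subseteq[\omega]^\omega$ have size less than $\rpair$, and let $N\geq1$. There is $B\subseteq\omega$ such that for every $A\in\mcal A$ there are infinitely many $n$ with
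\[
x_{2Nn+i}\in B\iff i\text{ is even}\qquad\text{for all }i<2N.
\]
\end{lmm}
\begin{proof}
Write $x(A,n,i)$ for the element $x_{2Nn+i}$ of $A$. We start with $D_A=\omega$ for each $A\in\mcal A$. We will shrink these sets finitely many times, always keeping them infinite.

First go through the finitely many $i<i'<2N$, one after another. At each step, choose a set $B_{i,i'}$ that splits all of the pair systems
\[
\bigl\{\{x(A,n,i),x(A,n,i')\}\bigm|n\in D_A\bigr\}\qquad(A\in\mcal A).
\]
Shrink $D_A$ to those $n$ for which $B_{i,i'}$ contains exactly one point of the pair.

Let $\mcal P$ be the finite partition of $\omega$ generated by the sets $B_{i,i'}$. For $n\in D_A$, the $2N$ points $x(A,n,i)$ now lie in distinct cells of $\mcal P$. Shrink $D_A$ again, so that the cell $P(A,i)$ containing $x(A,n,i)$ does not depend on $n\in D_A$.

Next go through the cells $P\in\mcal P$, one after another. For each $A$ there is at most one $i$ with $P(A,i)=P$. If there is one, group the elements of $\{x(A,n,i)\mid n\in D_A\}$ into consecutive pairs. Choose a set $C_P$ that splits all of the resulting pair systems. For each of these $A$, the set $C_P$ contains infinitely many of the points $x(A,n,i)$ with $n\in D_A$, and omits infinitely many. We can therefore shrink $D_A$ so that, for all $n\in D_A$, we have $x(A,n,i)\in C_P$ if and only if $i$ is even.

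Finally, let $B=\bigcup_{P\in\mcal P}(P\cap C_P)$. Every $n$ that remains in $D_A$ is as required.
\end{proof}

\begin{thm}\label{pair}
$\min\{\fr d,\rpair\}\leq\ssn_c$.
\end{thm}
\begin{proof}
Let $\mcal A\subseteq[\omega]^\omega$ have size less than $\min\{\fr d,\rpair\}$. For each $n$, let $\mb u^n$ be the characteristic function of the set that Lemma~\ref{patterns} gives for $N=n+1$. For every $A\in\mcal A$ there are infinitely many $k$ with
\[
\alt_A\bigl(\mb u^n,[2Nk,2N(k+1))\bigr)=n+1.
\]
So $\langle\mb u^n\mid n\in\omega\rangle$ defeats every member of $\mcal A$. By Corollary~\ref{defeat}, the family $\{X(A)\mid A\in\mcal A\}$ does not witness $\ssn_c$.
\end{proof}

\section{An Upper Bound from Localisation}\label{sec:upper}

The proof of Lemma~\ref{dominating} obtains convergence by waiting until the terms are small. We now obtain it from cancellation, which does not require knowing how fast the terms tend to zero.

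Let $Q_n=\{-2^n,\dots,2^n\}\subseteq\mathbb Z$, and partition $\omega$ into consecutive intervals $K_n$ with
\[
|K_n|=|Q_n|^{2^n}+1.
\]
Let $H(n)$ be the finite set of all functions $K_n\to Q_n$. A \emph{slalom} is a sequence $\varphi$ with $\varphi(n)\subseteq H(n)$ and $|\varphi(n)|\leq2^n$ for all $n$. We write $f\in^*\varphi$ if $f(n)\in\varphi(n)$ for almost all $n$. The \emph{localisation numbers} $\dlc$ and $\blc$ are the norm and the dual norm of
\[
\sr L=\Bigl\langle\prod\nolimits_nH(n),\ \{\varphi\mid\varphi\text{ is a slalom}\},\ \in^*\Bigr\rangle.
\]

\begin{lmm}\label{slalom}
We can assign to each $\mb u\in\cube$ a function $f_{\mb u}\in\prod_nH(n)$, and to each slalom $\varphi$ a set $A_\varphi\in[\omega]^\omega$ with $x_{2n},x_{2n+1}\in K_n$ for all $n$, such that $f_{\mb u}\in^*\varphi$ implies that $A_\varphi$ balances $\mb u$.
\end{lmm}
\begin{proof}
Let $f_{\mb u}(n)$ be the function $i\mapsto\lfloor2^nu_i\rfloor$ on $K_n$. Given $\varphi$, the map $i\mapsto\langle s(i)\mid s\in\varphi(n)\rangle$ takes at most $|Q_n|^{2^n}$ values on $K_n$. So there are $x_{2n}<x_{2n+1}$ in $K_n$ with $s(x_{2n})=s(x_{2n+1})$ for all $s\in\varphi(n)$. Let $A_\varphi$ consist of these points.

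If $f_{\mb u}(n)\in\varphi(n)$, then $|u_{x_{2n}}-u_{x_{2n+1}}|<2^{-n}$. Thus $f_{\mb u}\in^*\varphi$ implies
\[
\sup_m|\alt_{A_\varphi}(\mb u,m)|\leq1+\sum_{n\in\omega}|u_{x_{2n}}-u_{x_{2n+1}}|<\infty.\qedhere
\]
\end{proof}

The lemma says that $\sr A\preceq\sr L$. Together with Theorem~\ref{formula}, this gives the remaining part of the Main Theorem.

\begin{thm}\label{upper}
$\ralt\leq\dlc$ and dually $\blc\leq\salt$. Therefore $\ssn_c\leq\min\{\fr d,\dlc\}$ and $\max\{\fr b,\blc\}\leq\ssn_c^\bot$.
\end{thm}

\section{Consistency Results}\label{sec:con}

\subsection{Separating the Cardinals from the Old Bounds}

A forcing notion with the \emph{Laver property} has the following feature. For every ground model sequence $H$ of finite sets and every $f\in\prod_nH(n)$ in the extension, there is a ground model sequence $\varphi$ with $|\varphi(n)|\leq2^n$ and $f(n)\in\varphi(n)$ for all $n$. Countable support iterations of Laver, Mathias or Miller forcing are proper and have the Laver property \cite[Chapters~6 and~7]{BJ}. The corresponding \emph{models} are the iterations of length $\omega_2$ over a model of $\mathsf{CH}$. For the values of the classical cardinals in these and the other standard models, see \cite[\S~11]{Blass}.

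\begin{thm}\label{laver}
After forcing over a model of $\mathsf{CH}$ with a proper forcing notion that has the Laver property, $\ssn_c=\ssn_{cc}=\ralt=\aleph_1$. In particular, $\ssn_c=\ssn_{cc}<\fr d$ holds in the Laver, Mathias and Miller models, and $\ssn_{cc}<\fr b=\fr s$ holds in the Mathias model.
\end{thm}
\begin{proof}
The $\aleph_1$ many ground model slaloms witness $\dlc\leq\aleph_1$. Now apply Theorems~\ref{cc}, \ref{closednull} and~\ref{upper}. All three models satisfy $\fr d=\aleph_2$, and the Mathias model satisfies $\fr b=\fr s=\aleph_2$.
\end{proof}

\begin{thm}\label{random}
It is consistent that $\fr s=\cov(\mcal M)=\aleph_1$ and $\ssn_c=\ssn_{cc}=\aleph_2$.
\end{thm}
\begin{proof}
Start from a model of $\fr d=\fr c=\aleph_2$, such as the Cohen model, and add $\aleph_2$ random reals with the measure algebra. As usual, the extension satisfies $\non(\mcal N)=\aleph_1$ and $\cov(\mcal N)=\fr c=\aleph_2$. Both $\fr s$ and $\cov(\mcal M)$ are at most $\non(\mcal N)$, so they equal $\aleph_1$.

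The forcing is ccc and $\omom$-bounding. Hence any $\aleph_1$ functions of the extension are each dominated by a member of one ground model family of size $\aleph_1$. Such a family is not dominating, so $\fr d=\aleph_2$ still holds. Theorem~\ref{closednull} gives $\ssn_c\geq\min\{\fr d,\cov(\mcal N)\}=\aleph_2$.
\end{proof}

These two theorems answer Questions 8.1 and 8.2 of \cite{Vlugt}. They are complemented by the random model, where $\fr d<\cov(\mcal N)\leq\ralt$. So neither term can be omitted from the minimum in Theorem~\ref{formula}.

For the duals we use a result of Pawlikowski \cite[Lemma~2.2 and Theorem~2.4]{Pawlikowski}; see also \cite[\S~1]{CMR}. It is consistent that $\fr b=\aleph_1$ while, for every sequence of nonempty finite sets $b(n)$, any $\aleph_1$ members of $\prod_nb(n)$ are $\in^*$ a single $\varphi$ with $|\varphi(n)|\leq n$ for all $n$.

\begin{thm}
Each of $\fr b<\ssn_{cc}^\bot$ and $\ssn_c^\bot<\non(\mcal M)$ is consistent.
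\end{thm}
\begin{proof}
Pawlikowski's model satisfies $\fr b<\blc$, so the first inequality holds there by Theorems~\ref{ccdual} and~\ref{upper}. The random model satisfies $\fr b=\non(\mcal N)=\aleph_1<\non(\mcal M)$, so the second holds there by Theorem~\ref{closednull}.
\end{proof}

\subsection{The Splitting Number}

Theorem~4.4 of \cite{Vlugt} states that $\fr s\leq\ssn_{cc}$, which conflicts with Theorem~\ref{laver}. The proof given there associates with $X\in\icoi$ a series $\mb a\in\fr S_{cc}$ whose terms have one sign on $X$ and the opposite sign on $\omega\setminus X$. It then asserts that $Y$ splits $X$ whenever $\sum_Y\mb a$ converges conditionally.

The case in which $X\setminus Y$ is finite does not go through. Indeed, let $Z\subseteq\omega\setminus X$ be an infinite set of finite $\mb a$-mass, and let $Y=\omega\setminus Z$. Then $Y\in\icoi$ and $\sum_Y\mb a$ converges conditionally, but $X\subseteq Y$.

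The bound can be rescued by treating a set and its complement alike. Let $\ssn_{bc}$ be the least size of a family $\mcal X\subseteq\icoi$ such that for each $\mb a\in\fr S_{cc}$ there is $X\in\mcal X$ for which \emph{both} $\sum_X\mb a$ and $\sum_{\omega\setminus X}\mb a$ converge conditionally. Van der Vlugt's questions about $\ssn_{cc}$ have positive answers for this cardinal too.

\begin{prp}
$\max\{\fr s,\ssn_c\}\leq\ssn_{bc}\leq\max\{\non(\mcal M),\dlc\}$. Consequently, each of $\ssn_{bc}<\fr d$ and $\max\{\fr s,\cov(\mcal M)\}<\ssn_{bc}$ is consistent.
\end{prp}
\begin{proof}
Clearly $\ssn_c\leq\ssn_{bc}$. Given $S\in[\omega]^\omega$, place the alternating harmonic series on $S$ and zeros elsewhere. If $X$ and its complement both have infinite mass for this series, then $X$ splits $S$. So $\fr s\leq\ssn_{bc}$.

For the upper bound, note that $\mathrm{Inc}$ is homeomorphic to $\omom$, and let $\mcal Z\subseteq\mathrm{Inc}$ be nonmeagre of size $\non(\mcal M)$. Let $\Phi$ witness $\dlc$. We show that the sets $X(z[A_\varphi])$, for $z\in\mcal Z$ and $\varphi\in\Phi$, suffice.

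Fix $\mb a\in\fr S_{cc}$. Call $n$ \emph{good} for $z\in\mathrm{Inc}$ if $[z(i),z(i+1))$ has $\mb a$-mass at least $1$ for every $i\in K_n$. The functions with infinitely many good $n$ form a dense $G_\delta$ set, so $\mcal Z$ contains such a function $z$. By Lemma~\ref{slalom}, there is $\varphi\in\Phi$ such that $A_\varphi$ balances $\mb u^{\mb a}\circ z$. Put $X=X(z[A_\varphi])$. By Lemma~\ref{dirichlet} and Fact~\ref{complement}, both $\sum_X\mb a$ and $\sum_{\omega\setminus X}\mb a$ converge.

If $\langle x_j\mid j\in\omega\rangle$ enumerates $A_\varphi$, then
\[
[z(x_{2n}),z(x_{2n}+1))\subseteq X\quad\text{and}\quad[z(x_{2n+1}),z(x_{2n+1}+1))\subseteq\omega\setminus X.
\]
For good $n$, both intervals have $\mb a$-mass at least $1$. So $X$ and its complement both have infinite $\mb a$-mass.

The Miller model satisfies $\non(\mcal M)=\dlc=\aleph_1<\fr d$, which gives the first consistency statement. The second holds in the model of Theorem~\ref{random}.
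\end{proof}

\section{Conclusion and Open Questions}

Our bounds determine the convergent subseries numbers in each of the following standard models, taken with $\fr c=\aleph_2$.
\[
\begin{array}{c|ccccccc}
&\text{Cohen}&\text{random}&\text{Sacks}&\text{Hechler}&\text{Laver}&\text{Mathias}&\text{Miller}\\\hline
\ssn_c=\ssn_{cc}&\aleph_2&\aleph_1&\aleph_1&\aleph_2&\aleph_1&\aleph_1&\aleph_1\\
\ssn_c^\bot=\ssn_{cc}^\bot&\aleph_1&\aleph_1&\aleph_1&\aleph_2&\aleph_2&\aleph_2&\aleph_1
\end{array}
\]

We have not identified $\ralt$ with a previously studied cardinal. The nearest candidate is the pair-reaping number. However, it only asks for exact agreement of two-valued sequences on pairs, whereas balancing a real sequence requires control over the accumulated errors.

\begin{qst}
Is $\ssn_c=\min\{\fr d,\rpair\}$ provable in $\mathsf{ZFC}$?
\end{qst}

Each of our models separates $\ssn_c$ from only one of the two old bounds.

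\begin{qst}
Is $\cov(\mcal M)<\ssn_c<\fr d$ consistent?
\end{qst}

Finally, the inequality $\ssn_{cc}^\bot\leq\fr r$, where $\fr r$ is the reaping number, was derived in \cite{Vlugt} from the same Tukey connection as $\fr s\leq\ssn_{cc}$. It is therefore left without proof, and we have not refuted it. Since $\fr b\leq\fr r$, the Main Theorem reduces it to the following.

\begin{qst}
Is $\salt\leq\fr r$ provable in $\mathsf{ZFC}$?
\end{qst}

\end{document}
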